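\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title{Operads of moulds and matroidal associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aca}{\mathcal{A}}
\newcommand{\Bca}{\mathcal{B}}
\newcommand{\Eca}{\mathcal{E}}
\newcommand{\Gca}{\mathcal{G}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Pfr}{\mathfrak{p}}
\newcommand{\Qfr}{\mathfrak{q}}
\newcommand{\RatFct}{\mathsf{RatFct}}
\newcommand{\Mould}{\mathsf{Mould}}
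\newcommand{\Nice}{\mathsf{Nice}}
\newcommand{\NCF}{\mathsf{NCF}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Dendr}{\mathsf{Dendr}}
\newcommand{\Zinb}{\mathsf{Zinb}}
\newcommand{\Cli}{\mathsf{C}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Asso}{\mathrm{Asso}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Frac}{\mathrm{F}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\QQ}{\mathrm{Q}}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Def}[1]{\emph{#1}}

\begin{document}

\begin{abstract}
The rational functions in any number of variables form an operad, the
operad of moulds of Chapoton and Loday. We determine its relations and
all their syzygies. Its bar homology is concentrated in two degrees, and
its associated graded operad is the quotient of the free operad on its
module of indecomposables by a single relation, associativity. The
homogeneous moulds form a Koszul operad, which is the free product of an
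explicit binary operad and a free operad. These results rest on a theorem
about polygons: given a matroid of rank $r$ on the vertices, with
independent sides, the dissections into independent cells form an
$(r-4)$-connected subcomplex of the associahedron. This extends to all
matroids and all dimensions a theorem of Gravier and Payan on
four-colored triangulations. As applications, we show that the Zinbiel
operad is, as a nonsymmetric operad, the free product of the dendriform
operad and a free operad, and we describe the kernel of the morphism from
decorated cliques to rational functions, as asked by Giraudo.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}
A mould, in the sense of \'Ecalle~\cite{Eca81}, is a function of a
variable number of variables. Chapoton~\cite{Cha07} discovered that
rational moulds form a nonsymmetric operad. Loday~\cite{Lod10} showed
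that it is isomorphic to the operad $\RatFct$ with components
$\RatFct(n) := \K(u_1, \dots, u_n)$ and partial compositions
\begin{equation*}
    f \circ_i g :=
    f(u_1, \dots, u_{i-1}, u_i + \dots + u_{i+m-1}, u_{i+m}, \dots,
    u_{n+m-1}) \; g(u_i, \dots, u_{i+m-1}),
\end{equation*}
where $f$ has arity $n$ and $g$ has arity $m$. Many classical operads
live inside this one. The polynomials give the operad of associative
algebras with a derivation~\cite{Lod10}. Suitable fractions give the
dendriform operad and the set-operads of noncrossing trees and
plants~\cite{Cha07}, the Zinbiel operad~\cite{CHNT08}, and set-operads of
formal fractions~\cite{CHN16}. The presentations obtained in these works
concern the polynomials, or suboperads generated by a few binary
elements. We know of no earlier description of the relations of $\RatFct$
itself. One form of this problem was raised by Giraudo~\cite{Gir17}, who
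built a morphism from an operad $\Cli\Z$ of decorated cliques to
$\RatFct$ and asked for its kernel.
\smallskip

In another direction, several large nonsymmetric operads have turned out
to be free. This holds for the Lie operad~\cite{ST09}, the pre-Lie
operad~\cite{BL10} (see also~\cite{Dot09}), and the gravity
operad~\cite{AP17,DV17}, whose freeness is tied to the geometry of
Brown's moduli spaces. The operad $\RatFct$ cannot be free, because the
constant function $\mu := 1$ of arity $2$ is associative.
\smallskip

We show in this work that associativity is the only obstruction. The bar
homology of $\RatFct$ in arity $n \geq 3$ consists of the indecomposable
elements and of the class of the $n$th operation of $A_\infty$-algebras,
with its multiples by unary operations. Thus no new relation appears in
any arity $n \geq 4$. The statement is simplest for the suboperad
$\RatFct_0$ of the homogeneous functions of degree $0$, which is
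isomorphic to Chapoton's operad of the moulds of weight $-n$ in arity $n$.
We prove that it is Koszul and that it is a free product
\begin{equation*}
    \RatFct_0 \simeq \NCF \sqcup \Free(G),
\end{equation*}
where $\NCF$ is a binary Koszul operad of noncrossing fractions with an
explicit Koszul dual. The method applies to a whole family of suboperads,
some of which appear in Table~\ref{tab:results}.
\begin{table}[ht]
    \centering
    \begin{small}
    \begin{tabular}{c|c|c|c}
        Operad & Elements & Structure & Place \\ \hline \hline
        $\RatFct$ & Rational functions & $\gr$ has one relation
            & Theorem~\ref{thm:one_relation} \\
        $\Nice$ & Poles on the $u_x + \dots + u_{y-1}$
            & $\gr$ has one relation
            & Theorem~\ref{thm:one_relation} \\ \hline
        $\RatFct_0$ & Rational functions on $\mathbb{P}^{n-1}$
            & Koszul, $\NCF \sqcup \Free$
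            & Theorem~\ref{thm:homogeneous} \\
        $\Nice_0$ & Regular functions on $\mathcal{M}_{0,n+2}$
            & Koszul, $\NCF \sqcup \Free$
            & Theorem~\ref{thm:homogeneous} \\ \hline
        $\Sim_W$ & Simple fractions & Koszul, $\Dendr \sqcup \Free$
            & Theorem~\ref{thm:simple} \\
        $\Zinb$ & Permutations & Koszul, $\Dendr \sqcup \Free$
            & Theorem~\ref{thm:zinbiel}
    \end{tabular}
    \end{small}
    \smallskip

    \caption{\footnotesize The operads treated here, all regarded as
    nonsymmetric operads. The symbol $\Free$ stands for a free operad,
    which depends on the row.}
    \label{tab:results}
\end{table}
\smallskip

The proof leads to a question about polygons. In each arity, the bar
complex of $\RatFct$ is a complex of localizations of a polynomial ring,
indexed by the faces of an associahedron. Its fiber at a point is the
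cochain complex of the set of all dissections whose cells are independent
in the algebraic matroid of this point. What we need is that, for a
matroid of rank $r$, this subcomplex of the associahedron is
$(r-4)$-connected. One case is known from the work on the four color
theorem. Gravier and Payan~\cite{GP02} (see also~\cite{BB13}) proved
that, when the vertices of a polygon are colored and exactly four colors
are used, the properly colored triangulations are connected by flips. This
is the case of a partition matroid of rank $4$. We prove the general case.
\smallskip

The paper has four sections. Section~\ref{sec:tools} gathers the material
we use about associahedra and bar complexes, including a homological
criterion for free products (Proposition~\ref{prop:thin}).
\smallskip

Section~\ref{sec:matroids} proves the connectivity theorem
(Theorem~\ref{thm:connectivity}). It involves no operads.
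\smallskip

Section~\ref{sec:fractions} associates an operad of fractions with any
system of denominators and computes its bar homology
(Theorem~\ref{thm:bar}). We deduce the presentation of the associated
graded operad (Theorem~\ref{thm:one_relation}), also for Loday's
multiplicative variant (Proposition~\ref{prop:multiplicative}), and the
decomposition of the homogeneous part (Theorem~\ref{thm:homogeneous}).
\smallskip

Section~\ref{sec:concrete} contains the applications. The simple fractions
of many hyperplane arrangements form operads which are free over the
dendriform operad (Theorem~\ref{thm:simple}), and so does the Zinbiel
operad (Theorem~\ref{thm:zinbiel}). The last result is the description of
the kernel of Giraudo's morphism (Theorem~\ref{thm:kernel}).
\medskip

\subsubsection*{General notations and conventions}
The ground field $\K$ has characteristic zero. We write $[x, y]$ for an
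interval of integers, $[n]$ for $[1, n]$, and $\# V$ for the cardinality
of $V$. Operads are nonsymmetric and vanish in arity $0$. Their
coproduct, or free product, is denoted by $\sqcup$. A space is
$(-1)$-connected if it is nonempty, and every space is $c$-connected for
$c \leq -2$.

\section{Elementary definitions and tools} \label{sec:tools}
This section fixes the vocabulary. Bar complexes are described by means
of dissections of polygons, which is the form used afterwards.

\subsection{Polygons and associahedra}

\subsubsection{Dissections}
A \Def{polygon} is a finite set $V$ of at least three integers, placed in
order on a circle. An \Def{arc} is a pair $(x, y)$ of vertices with
$x < y$. The \Def{base} is the arc $(\min V, \max V)$. The \Def{sides}
are the base and the pairs of consecutive vertices, and the other arcs
are \Def{diagonals}. Two diagonals $(x, y)$ and $(x', y')$ with
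$x \leq x'$ \Def{cross} if $x < x' < y < y'$. A \Def{dissection} is a set
$D$ of pairwise noncrossing diagonals. It cuts $V$ into $\# D + 1$
polygons, its \Def{cells}. The \Def{root cell} is the one containing the
base.

The \Def{associahedron} $\Asso(V)$ is a convex polytope whose nonempty
faces are indexed by the dissections of $V$~\cite{Lee89}. The face $D$
has dimension $\# V - 3 - \# D$, and it contains the face $D'$ if and only
if $D \subseteq D'$. As a cell complex, it is the product of the
associahedra of the cells of $D$. The vertices of $\Asso(V)$ are the
triangulations.

\subsubsection{Nerves}
We use the following form of the nerve
theorem~\cite[Theorem~10.6]{Bjo95} (see also~\cite{Bjo03}).

\begin{Lemma} \label{lem:nerve}
    Let $X$ be a finite regular cell complex covered by finitely many
    subcomplexes. Assume that, for all $t \geq 1$, each nonempty
    intersection of $t$ of them is $(c - t + 1)$-connected. Then $X$ is
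    $c$-connected if and only if the nerve of the covering is.
\end{Lemma}

\subsection{Operads and bar complexes}
Our reference for operads is~\cite{LV12}.

\subsubsection{Free operads}
Let $k$ be a commutative $\K$-algebra. A \Def{$k$-collection} is a
sequence $N = (N(n))_{n \geq 2}$ where $N(n)$ is a
$k^{\otimes (n+1)}$-module. We think of it as having one action of $k$
for each side of a polygon with $n + 1$ vertices. For a dissection $D$,
let $N[D]$ be the quotient of $\bigotimes_C N(\# C - 1)$, where $C$ runs
over the cells of $D$, obtained by identifying the two actions of $k$
along each diagonal of $D$. The \Def{free operad} $\Free_k(N)$ is equal
to $k$ in arity $1$, and to $\bigoplus_D N[D]$ in arity $n \geq 2$, where
$D$ runs over the dissections of $[n+1]$. Composition glues the base of a
polygon onto a side of another one. We omit $k$ when $k = \K$.

\subsubsection{Bar complexes}
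Let $\Pca$ be an operad such that $k := \Pca(1)$ is commutative. Its
components of arities at least $2$ form a $k$-collection. For $n \geq 2$
and $1 \leq p \leq n - 1$, set
\begin{equation}
    \BB_p\Pca(n) := \bigoplus_D \Pca[D],
\end{equation}
where $D$ runs over the dissections of $[n+1]$ with $p$ cells. Removing a
diagonal $d$ and composing the labels of its two cells defines a map
$\Pca[D] \to \Pca[D \setminus \{d\}]$. Orient the faces of the
associahedron, the vertices being oriented positively. The sum of these
maps, multiplied by the incidence numbers of the faces, is a differential.
This is the \Def{bar complex} of $\Pca$, and $\HH_p\Pca(n)$ denotes its
homology. When $k = \K$, it is isomorphic to the usual bar construction.

The space $\QQ\Pca(n) := \HH_1\Pca(n)$ of \Def{indecomposables} is the
quotient of $\Pca(n)$ by the span of the composites of two elements of
arities at least $2$. The space $\HH_2\Pca(3)$ is identified with the
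space of the quadratic relations between binary elements.

\begin{Lemma} \label{lem:comparison}
    Let $n \geq 2$ and let $\phi : \Gca \to \Pca$ be a surjective operad
    morphism, bijective in arities smaller than $n$. If
    $\QQ\Gca(n) \to \QQ\Pca(n)$ is injective and $\HH_2\Pca(n) = 0$, then
    $\phi$ is bijective in arity $n$.
\end{Lemma}
\begin{proof}
    The kernel of the surjection $\BB\Gca(n) \to \BB\Pca(n)$ is
    $\ker \phi(n)$, placed in degree $1$. Hence the sequence
    $\HH_2\Pca(n) \to \ker \phi(n) \to \QQ\Gca(n) \to \QQ\Pca(n)$ is
    exact.
\end{proof}

\subsubsection{Koszulity and free products}
A quadratic operad with $\Pca(1) = \K$ is graded by the \Def{weight}, for
which the generators have weight $1$ whatever their arities. It is
\Def{Koszul} if $\HH_p\Pca$ is concentrated in weight $p$ for all $p$.
The cooperad $\HH\Pca$ is then its \Def{Koszul dual cooperad}.

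Let us call an operad $\Pca$ \Def{thin} if $\HH_p\Pca(n) = 0$ whenever
$1 < p < n - 1$. By functoriality, a retract of a thin operad is thin.

\begin{Proposition} \label{prop:thin}
    Let $\Pca$ be a thin operad with $\Pca(1) = \K$, and let $R$ be the
    kernel of $\Free(\Pca(2))(3) \to \Pca(3)$. Let $L$ be a subspace of
    $\Pca(2)$ such that $R \subseteq \Free(L)(3)$. Then the suboperad
    $\Pca^L$ generated by $L$ has the presentation $(L, R)$, and
    \begin{equation}
        \Pca \simeq \Pca^L \sqcup \Free(G),
    \end{equation}
    where $G(2)$ is any complement of $L$ in $\Pca(2)$ and $G(n)$, for
    $n \geq 3$, is any lift of $\QQ\Pca(n)$ to $\Pca(n)$. Both $\Pca^L$
    and $\Pca$ are Koszul.
\end{Proposition}
\begin{proof}
    The morphism $\Free(L \oplus G) / \langle R \rangle \to \Pca$ is
    surjective, bijective in arities at most $3$, and bijective on
    indecomposables. By Lemma~\ref{lem:comparison} and induction, it is
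    an isomorphism. Its source is the free product of
    $\Free(L) / \langle R \rangle$ and $\Free(G)$. The first factor is a
    retract of $\Pca$, through the morphism sending $G$ to $0$. So it is
    equal to $\Pca^L$ and it is thin. Finally, a thin quadratic operad is
    Koszul, since $\HH_1$ has weight $1$ and $\BB_{n-1}$ has weight
    $n - 1$ in arity $n$.
\end{proof}

\section{From matroids to subcomplexes of associahedra}
\label{sec:matroids}
We study here the dissections whose cells belong to a given simplicial
complex, and bound the connectivity of the space they form.

\subsection{Admissible dissections}

\subsubsection{Definitions}
Let $V$ be a polygon and let $\Delta$ be a simplicial complex on $V$
containing all sides of $V$. A dissection is \Def{admissible} if its cells
belong to $\Delta$. Adding a diagonal preserves this property, so the
admissible dissections form a subcomplex $X(\Delta)$ of $\Asso(V)$. For a
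polygon $V' \subseteq V$, we write $X(\Delta|_{V'})$ for the complex of
the dissections of $V'$ with cells in $\Delta$.

Let $M$ be a matroid on $V$. We say that $\Delta$ is \Def{$M$-saturated}
if $C \cup \{v\} \in \Delta$ whenever $C \in \Delta$ and $v$ is not in the
closure of $C$. This property is inherited by restrictions to subsets of
$V$. The main example is the complex of the independent sets of $M$.

\subsubsection{A contractible case}
The next argument is a form of Hatcher's flow towards a fan~\cite{Hat91}.

\begin{Lemma} \label{lem:cone}
    Assume that there is a vertex $v$ such that $C \cup \{v\} \in \Delta$
    for all $C \in \Delta$. Then $X(\Delta)$ is contractible.
\end{Lemma}
\begin{proof}
    After rotating the polygon, we may assume that $V = [n+1]$ and
    $v = 1$. For a dissection $D$, let $N(D)$ be the set of the vertices
    joined to $1$ by a side or by a diagonal of $D$. The only dissection
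    with $N(D) = [2, n+1]$ is the fan triangulation at $1$, and it is
    admissible.

    Let $D$ be another admissible dissection, and let $d = (x, y)$ be the
    first pair of consecutive elements of $N(D)$ with $y > x + 1$. It
    depends only on $N(D)$. A diagonal crossing $d$ either joins $1$ to a
    vertex between $x$ and $y$, or crosses $(1, x)$ or $(1, y)$. So no
    diagonal of $D$ crosses $d$, and $D \cup \{d\}$ is an admissible
    dissection. One of its cells along $d$ is $\{1, x, y\}$. Removing $d$
    merges this triangle with a cell $C$ into $C \cup \{1\} \in \Delta$.
    Hence $D \setminus \{d\}$ is admissible too.

    All faces of $X(\Delta)$ except the fan are thus grouped in pairs
    $(D, D \cup \{d\})$ with $d \notin D$. Remove these pairs by
    increasing $\# N(D)$, and then by increasing $\# D$. Let $D'$ be an
    admissible proper subset of $D \cup \{d\}$ other than $D$. Either
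    $N(D') \subsetneq N(D)$, or $N(D') = N(D)$ and
    $D' \setminus \{d\} \subsetneq D$. In both cases $D'$ is removed
    before $D$. Each removal is therefore an elementary collapse, and
    $X(\Delta)$ collapses to a point.
\end{proof}

\subsection{Connectivity}

\subsubsection{Complexes with few forbidden sets}
The following elementary bound will be applied to the nerve of a covering
of $X(\Delta)$.

\begin{Lemma} \label{lem:forbidden}
    Let $J_1, \dots, J_m$ be nonempty subsets of a set with $q$ elements.
    The simplicial complex $\Gamma$ of the subsets containing no $J_i$ is
    $(q - m - 2)$-connected.
\end{Lemma}
\begin{proof}
    We use induction on $m$, the case $m = 0$ being clear. Set
    $c := q - m - 2$ and $J := J_m$. The complex $\Gamma'$ defined by
    $J_1, \dots, J_{m-1}$ is $(c+1)$-connected. If $J \notin \Gamma'$,
    then $\Gamma = \Gamma'$. Otherwise, the link of $J$ in $\Gamma'$ is
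    defined on $q - \# J$ elements by the nonempty forbidden sets
    $J_i \setminus J$, $i < m$, so it is $(c + 1 - \# J)$-connected. Its
    join $Z$ with the sphere $\partial J$ is $c$-connected. Now $\Gamma'$
    is the union of $\Gamma$ and of the closed star of $J$, which is
    contractible and meets $\Gamma$ in $Z$. Up to homotopy, $\Gamma'$ is
    thus obtained from $\Gamma$ by attaching cells of dimensions at least
    $c + 2$. Hence $\Gamma$ is $c$-connected.
\end{proof}

\subsubsection{A covering}
Assume here that $V = [n+1]$ and $V \notin \Delta$. A diagonal $(x, y)$
is \Def{light} if the interval $[x, y]$ belongs to $\Delta$. It
\Def{covers} the vertices $v$ with $x < v < y$. For a nonempty set
$U \subseteq [2, n]$, let $X_U$ be the subcomplex of $X(\Delta)$ formed by
the dissections in which each element of $U$ is covered by a light
diagonal. Clearly $X_U = \bigcap_{v \in U} X_{\{v\}}$. An admissible
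dissection has a diagonal because $V \notin \Delta$, and a shortest
diagonal $(x, y)$ cuts off the cell $[x, y]$, so it is light. The
$X_{\{v\}}$ therefore cover $X(\Delta)$.

Let $\Sigma$ be the simplicial complex of the sets $U \subseteq [2, n]$
such that $[x, y] \in \Delta$ for each nonempty interval
$[x+1, y-1] \subseteq U$. For such a set, $V \setminus U$ is a polygon
whose sides belong to $\Delta$.

\begin{Lemma} \label{lem:intersections}
    Let $U$ be a nonempty subset of $[2, n]$. If $U \notin \Sigma$, then
    $X_U$ is empty. If $U \in \Sigma$, then $X_U$ is homotopy equivalent
    to $X(\Delta|_{V \setminus U})$.
\end{Lemma}
\begin{proof}
    For a dissection $E$, let $X[E]$ be the complex of the admissible
    dissections containing $E$. Let $\Eca$ be the set of the dissections
    which consist of light diagonals with no end in $U$, and which cover
    each element of $U$. We claim that
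    \begin{equation} \label{equ:covering}
        X_U = \bigcup_{E \in \Eca} X[E].
    \end{equation}
    One inclusion is clear. For the other, let $D \in X_U$ and let $E$ be
    the set of the light diagonals $(x, y)$ of $D$ for which $[x, y]$ is
    maximal. Then $E$ covers each element of $U$. If an end of some
    $(x, y) \in E$ were in $U$, it would be covered by a light diagonal
    $(x', y')$ of $D$. As these diagonals do not cross, we would have
    $[x, y] \subsetneq [x', y']$, against maximality. So $E \in \Eca$,
    and~\eqref{equ:covering} holds.

    Let $E_U$ be the set of the arcs $(x, y)$ such that $[x+1, y-1]$ is a
    maximal interval contained in $U$. If $E \in \Eca$ and
    $(x, y) \in E_U$, a diagonal $(x', y')$ of $E$ covering $x + 1$
    satisfies $[x, y] \subseteq [x', y']$, since it has no end in $U$. In
    particular, $\Eca$ is empty unless $U \in \Sigma$. This proves the
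    first assertion.

    Let now $U \in \Sigma$, so that $E_U \in \Eca$. For $E \in \Eca$, the
    set $E \cup E_U$ is a dissection, because a diagonal crossing an
    element of $E_U$ has an end in $U$. By the previous paragraph, it has
    the same root cell $C$ as $E$. All other cells of $E$ belong to
    $\Delta$. Hence
    \begin{equation} \label{equ:products}
        X[E] = X(\Delta|_C) \times \Pi,
        \qquad
        X[E] \cap X[E_U] = X(\Delta|_C) \times \Pi',
    \end{equation}
    where $\Pi$ is a product of associahedra and $\Pi'$ is a nonempty
    face of $\Pi$. The inclusion of the second complex into the first is
    a homotopy equivalence. A nonempty intersection of complexes $X[E]$,
    $E \in \Eca$, is again of this form. By the gluing lemma for homotopy
    equivalences and~\eqref{equ:covering}, the inclusion
    $X[E_U] \subseteq X_U$ is a homotopy equivalence. Since the root cell
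    of $E_U$ is $V \setminus U$, the result follows
    from~\eqref{equ:products}.
\end{proof}

\subsubsection{The connectivity theorem}

\begin{Theorem} \label{thm:connectivity}
    Let $M$ be a matroid of rank $r$ on a polygon $V$, and let $\Delta$
    be an $M$-saturated simplicial complex containing the sides of $V$.
    Then $X(\Delta)$ is $(r-4)$-connected.
\end{Theorem}
\begin{proof}
    We use induction on $\# V$, and assume that $V = [n+1]$ and
    $r \geq 3$. If $V \in \Delta$, then $X(\Delta)$ is a polytope. If $M$
    has a coloop, Lemma~\ref{lem:cone} applies. So we may assume that
    $V \notin \Delta$ and that $M$ has no coloop.

    Let us show first that $\Sigma$ is $(r-4)$-connected. Let
    $[x_1, y_1], \dots, [x_m, y_m]$ be the minimal intervals of $V$ which
    are not in $\Delta$. The $y_i$ are pairwise distinct. Since
    $[x_i, y_i - 1] \in \Delta$ and $\Delta$ is $M$-saturated, $y_i$ lies
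    in the closure of the smaller vertices. Hence $r \leq n + 1 - m$. The
    complex $\Sigma$ is defined on $n - 1$ elements by the $m$ nonempty
    forbidden sets $[x_i + 1, y_i - 1]$. By Lemma~\ref{lem:forbidden}, it
    is $(n - m - 3)$-connected, and $n - m - 3 \geq r - 4$.

    Let $U \in \Sigma$ have $t \geq 1$ elements. As $M$ has no coloop,
    deleting a first element does not lower its rank, so $V \setminus U$
    has rank at least $r - t + 1$. By Lemma~\ref{lem:intersections} and
    the induction hypothesis, $X_U$ is $((r - 4) - t + 1)$-connected. In
    particular, it is nonempty when $t \leq r - 2$. The nerve of the
    covering by the $X_{\{v\}}$ is thus a subcomplex of $\Sigma$
    containing its $(r-3)$-skeleton, so it is $(r-4)$-connected. We
    conclude by Lemma~\ref{lem:nerve} with $c := r - 4$.
\end{proof}

The bound is optimal. For the independent sets of the uniform matroid of
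rank $r$ on $r + 1$ vertices, $X(\Delta)$ is the boundary of the
associahedron, a sphere of dimension $r - 3$.

For instance, color the vertices with exactly $r$ colors, so that the two
ends of each side get different colors. The dissections in which no cell
repeats a color form an $(r-4)$-connected complex. For $r = 4$ we recover
the theorem of Gravier and Payan~\cite{GP02}. As another example, take a
closed polygonal line in $\mathbb{R}^3$, with consecutive vertices
distinct, which is not contained in a plane. Any two of its triangulations
by nondegenerate triangles are connected by flips across nondegenerate
tetrahedra.

\section{Operads of fractions} \label{sec:fractions}
We now introduce a family of suboperads of $\RatFct$, compute their bar
homology with the help of Theorem~\ref{thm:connectivity}, and deduce their
presentations.

\subsection{From systems of denominators to operads}

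\subsubsection{Systems of denominators}
Set $P(n) := \K[u_1, \dots, u_n]$ and $u_{xy} := u_x + \dots + u_{y-1}$
for $1 \leq x < y \leq n + 1$. Writing $u_i = z_{i+1} - z_i$, so that
$u_{xy} = z_y - z_x$, we identify $P(n)$ with the ring of the translation
invariant polynomials in $z_1, \dots, z_{n+1}$. For $f \in \RatFct(m)$
and $C = \{c_1 < \dots < c_{m+1}\} \subseteq [n+1]$, set
\begin{equation}
    f_C := f(u_{c_1 c_2}, \dots, u_{c_m c_{m+1}}) \in \RatFct(n).
\end{equation}
For $f$ and $g$ of arities $n$ and $m$, one has
$f \circ_i g = f_C \, g_{C'}$ with $C = [i] \cup [i + m, n + m]$ and
$C' = [i, i + m]$.

A \Def{system of denominators} is a sequence $S$ of multiplicative subsets
$S(n) \subseteq P(n) \setminus \{0\}$, $n \geq 1$, containing the nonzero
constants and satisfying two conditions.
\begin{enumerate}[label=(S\arabic*)]
    \item \label{item:S1}
    If $s \in S(m)$ and $C \subseteq [n+1]$ has $m + 1$ elements, then
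    $s_C \in S(n)$.
    \item \label{item:S2}
    If $n \geq 2$, $s \in S(n)$, and $v \in [n+1]$, then the leading
    coefficient of $s$ as a polynomial in $z_v$ is
    $s'_{[n+1] \setminus \{v\}}$ for some $s' \in S(n-1)$.
\end{enumerate}
Note that such a leading coefficient is always translation invariant.
By~\ref{item:S1}, the spaces $\Oca_S(n) := S(n)^{-1} P(n)$ form a
suboperad of $\RatFct$. We call $S$ \Def{homogeneous} if its elements are
homogeneous polynomials and $u_1 \in S(1)$. In this case
$\Oca_S(1) = \K[u_1^{\pm 1}]$.

\subsubsection{Examples} \label{subsubsec:examples}
All nonzero polynomials form a system, whose operad is $\RatFct$. All
nonzero homogeneous polynomials form a homogeneous system.

A nonzero linear form in $u_1, \dots, u_n$ can be written
$\sum_x c_x z_x$ with $\sum_x c_x = 0$. Its \Def{pattern} is the word of
its nonzero coefficients $c_x$. Let $W$ be a set of patterns containing
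$(-1, 1)$, and let $\Aca_W(n)$ be the set of the linear forms whose pattern
is in $W$. The nonzero scalar multiples of the products of such forms
make up a homogeneous system $S_W$. Indeed, the leading coefficient of a
linear form in $z_v$ is either a constant or the form itself.

For $W = \{(-1, 1)\}$ we obtain the operad $\Nice$, with
$\Nice(n) = P(n)[u_{xy}^{-1} : x < y]$. Its elements are the functions
with nice poles of~\cite{Cha07}.

\subsubsection{Dissections and localizations}
Until the end of Section~\ref{subsec:bar}, $S$ is a system of
denominators, $\Oca := \Oca_S$, and $k := \Oca(1)$.

\begin{Lemma} \label{lem:localization}
    Let $D$ be a dissection of $[n+1]$. The composition map
    $\Oca[D] \to \Oca(n)$ is injective. Its image is the localization of
    $P(n)$ at the polynomials $s_C$, where $C$ is a cell of $D$ and
    $s \in S(\# C - 1)$.
\end{Lemma}
\begin{proof}
    An element $f$ of $k$ acts along a side $(x, y)$ of a cell by
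    multiplication by $f(u_{xy})$. So $\Oca[D]$ is a commutative algebra,
    the amalgamated tensor product of the algebras of the cells. Consider
    first the polynomial case, where $S$ consists of constants. This
    algebra is then generated by one variable for each side of $[n+1]$
    and each diagonal of $D$. There is one relation for each cell,
    expressing its base as the sum of its other sides. These relations
    eliminate the diagonals and the base of $[n+1]$, and leave $P(n)$.
    The general case follows since tensor products commute with
    localization.
\end{proof}

We identify $\Oca[D]$ with its image. Let $A(n)$ be the localization of
$P(n)$ at the polynomials $s(u_{xy})$, where $s \in S(1)$ and $(x, y)$ is
a side of $[n+1]$. This is the $k^{\otimes (n+1)}$-submodule of $\Oca(n)$
generated by the constant function $1$. When $S$ is homogeneous,
\begin{equation} \label{equ:A}
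    A(n) = \K\left[u_1^{\pm 1}, \dots, u_n^{\pm 1},
    (u_1 + \dots + u_n)^{-1}\right].
\end{equation}
By~\ref{item:S1}, each $\Oca[D]$ is a localization of $A(n)$.

\subsection{Bar homology} \label{subsec:bar}

\subsubsection{An acyclicity criterion}
The next lemma is a case of the depth formula for complexes of flat
modules (see~\cite{Fox79}). We include its proof.

\begin{Lemma} \label{lem:acyclicity}
    Let $A$ be a regular Noetherian ring, $F$ a bounded cochain complex
    of flat $A$-modules, and $c$ an integer. Assume that, for each prime
    ideal of $A$, with height $h$ and residue field $\kappa$, one has
    $H^j(F \otimes_A \kappa) = 0$ for all $j < c - h$. Then $H^j(F) = 0$
    for all $j < c$.
\end{Lemma}
\begin{proof}
    Let $j$ be minimal such that $H^j(F) \ne 0$, and localize at an
    associated prime of this module. Then $A$ is regular local, its
    maximal ideal is generated by a regular sequence $a_1, \dots, a_h$,
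    and this ideal annihilates a nonzero element of $H^j(F)$. Set
    $F_i := F / (a_1, \dots, a_i) F$. By flatness, multiplication by
    $a_i$ gives an exact sequence
    $0 \to F_{i-1} \to F_{i-1} \to F_i \to 0$. By induction on $i$, the
    complex $F_i$ has no cohomology in degrees smaller than $j - i$, and
    $H^{j-i}(F_i)$ is the submodule of $H^j(F)$ annihilated by
    $a_1, \dots, a_i$. Hence $H^{j-h}(F \otimes_A \kappa) \ne 0$, which
    forces $j \geq c$.
\end{proof}

\subsubsection{The exact sequence}

\begin{Theorem} \label{thm:bar}
    For any system of denominators $S$ and any $n \geq 3$, the operad
    $\Oca = \Oca_S$ gives an exact sequence
    \begin{equation} \label{equ:exact}
        0 \to A(n) \to \BB_{n-1}\Oca(n) \to \dots \to \BB_2\Oca(n)
        \to \BB_1\Oca(n) = \Oca(n),
    \end{equation}
    where $A(n)$ is mapped diagonally to the sum over all triangulations.
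    In other words, $\Oca$ is thin and $\HH_{n-1}\Oca(n) = A(n)$.
\end{Theorem}
\begin{proof}
    Regard~\eqref{equ:exact} as a cochain complex $F$, with $A(n)$ in
    degree $-1$ and $\Oca[D]$ in degree the dimension of the face $D$. We
    have to prove that $H^j(F) = 0$ for $j < n - 2$. The ring $A(n)$ is
    regular, and $F$ is a complex of flat $A(n)$-modules.

    Let $\Qfr$ be a prime ideal of $A(n)$, with height $h$ and residue
    field $\kappa$. Let $\Delta_\Qfr$ consist of the subsets $C$ of
    $[n+1]$ such that $\# C \leq 1$, or $s_C \notin \Qfr$ for all
    $s \in S(\# C - 1)$. It is a simplicial complex by~\ref{item:S1}, and
    it contains the sides by definition of $A(n)$. By
    Lemma~\ref{lem:localization}, $\Oca[D] \otimes_{A(n)} \kappa$ is
    $\kappa$ if all cells of $D$ are in $\Delta_\Qfr$, and $0$ otherwise.
    Therefore
    \begin{equation} \label{equ:fiber}
        H^j\left(F \otimes_{A(n)} \kappa\right)
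        = \widetilde{H}^j\left(X(\Delta_\Qfr); \kappa\right).
    \end{equation}

    The field $\kappa$ is generated over $\K$ by the images $\bar u_i$ of
    the $u_i$, and has transcendence degree $n - h$. Let $\tau$ be a new
    indeterminate and set
    $\zeta_x := \tau + \bar u_1 + \dots + \bar u_{x-1}$ for
    $x \in [n+1]$. These elements generate $\kappa(\tau)$. Their
    algebraic independence over $\K$ thus defines a matroid $M$ on
    $[n+1]$ of rank $n - h + 1$. An element of $P(n)$ lies in $\Qfr$ if
    and only if it vanishes at $z = \zeta$.

    We claim that $\Delta_\Qfr$ is $M$-saturated. Let
    $C \in \Delta_\Qfr$ be nonempty, let $\zeta_v$ be transcendental over
    the field generated by the $\zeta_x$, $x \in C$, and let
    $s \in S(\# C)$. View $s_{C \cup \{v\}}$ as a polynomial in $z_v$.
    Its leading coefficient is a nonzero constant if $\# C = 1$.
    Otherwise, by~\ref{item:S2}, it is $s'_C$ with $s' \in S(\# C - 1)$.
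    In both cases it does not vanish at $\zeta$. By the transcendence of
    $\zeta_v$, neither does $s_{C \cup \{v\}}$. Hence
    $C \cup \{v\} \in \Delta_\Qfr$, as claimed.

    By Theorem~\ref{thm:connectivity}, $X(\Delta_\Qfr)$ is
    $(n - h - 3)$-connected, so~\eqref{equ:fiber} vanishes for
    $j < n - 2 - h$. Lemma~\ref{lem:acyclicity} with $c := n - 2$ ends
    the proof.
\end{proof}

\subsubsection{Indecomposable elements}
The same fibers tell in which arities new generators are needed.

\begin{Proposition} \label{prop:generators}
    Let $n \geq 3$. Then $\QQ\RatFct(n) \ne 0$, and $\QQ\Nice(n) = 0$ if
    and only if $n = 4$.
\end{Proposition}
\begin{proof}
    By Theorem~\ref{thm:bar}, $\QQ\Oca(n) = 0$ if and only if the complex
    $F$ is acyclic. A bounded acyclic complex of flat modules has acyclic
    fibers, and the converse holds by Lemma~\ref{lem:acyclicity}. So
    $\QQ\Oca(n) = 0$ if and only if~\eqref{equ:fiber} vanishes for all
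    $j$ and $\Qfr$.

    For $\RatFct$, let $\Qfr$ be generated by a linear form involving all
    the $z_x$. Then $\Delta_\Qfr$ consists of all proper subsets of
    $[n+1]$, and $X(\Delta_\Qfr)$ is a sphere.

    For $\Nice$, the complex $\Delta_\Qfr$ consists of the sets on which
    the coloring $x \mapsto \zeta_x$ is injective. The colorings which
    occur are, up to renaming colors, exactly the proper colorings of the
    cycle of length $n + 1$. If $n = 4$, some color is used only once, and
    $X(\Delta_\Qfr)$ is contractible by Lemma~\ref{lem:cone}. If $n = 3$,
    the coloring $abab$ gives the empty complex. For a coloring with three
    colors, $X(\Delta_\Qfr)$ is discrete. The coloring $abcabc$ has the
    two admissible triangulations with central triangles $\{1, 3, 5\}$
    and $\{2, 4, 6\}$. Both extend when one inserts, between two
    consecutive vertices, a vertex of the third color. This gives a
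    disconnected complex for each $n \geq 5$.
\end{proof}

\subsection{Presentations and Koszulity}

\subsubsection{The associated graded operad}
For $n \geq 2$, let $\Oca^{(w)}(n)$ be the sum of the subspaces $\Oca[D]$
where $D$ has at least $w$ cells. Let $\gr \Oca$ be the operad equal to
$k$ in arity $1$ and to $\bigoplus_w \Oca^{(w)}(n) / \Oca^{(w+1)}(n)$ in
arity $n \geq 2$. We call $w$ the weight. It ranges from $1$ to $n - 1$,
and the part of weight $1$ is the $k$-collection $\QQ\Oca$. Recall that
$\mu$ is the constant function $1$ of arity $2$.

\begin{Theorem} \label{thm:one_relation}
    Let $\Oca$ be $\RatFct$, or the operad of a homogeneous system of
    denominators, and let $k := \Oca(1)$. Then
    \begin{equation}
        \gr \Oca \simeq \Free_k(\QQ\Oca) /
        \langle \mu \circ_1 \mu - \mu \circ_2 \mu \rangle.
    \end{equation}
    In particular, the suboperad of $\Oca$ generated by $\Oca(1)$ and
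    $\Oca(2)$ is
    \begin{equation} \label{equ:binary_part}
        \Bca := \Free_k(\Oca(2)) /
        \langle \mu \circ_1 \mu - \mu \circ_2 \mu \rangle.
    \end{equation}
\end{Theorem}
\begin{proof}
    Let $\Gca$ be the quotient of $\Free_k(\QQ\Oca)$ in the statement.
    There is a surjective morphism $\phi : \Gca \to \gr \Oca$, which
    preserves the weight and is bijective on indecomposables. It is
    bijective in arities $1$ and $2$. In arity $3$, the ideal generated by
    $\mu \circ_1 \mu - \mu \circ_2 \mu$ consists of the differences of
    the two copies of an element of $A(3)$ in the two triangulations of
    the square. By Theorem~\ref{thm:bar}, these are all the quadratic
    relations, so $\phi$ is bijective in arity $3$.

    Let $n \geq 4$. We first show that $\HH_3\Gca(n)$ is concentrated in
    weight $n - 1$. By grouping adjacent triangles, we write $\Gca(n)$ as
    a direct sum over the dissections with black and white cells and no
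    two adjacent white cells. White cells are labeled by $\Bca$. Black
    cells have at least four vertices and are labeled by $\QQ\Oca$. Hence
    $\BB\Gca(n)$ is a direct sum over black and white dissections, with
    adjacent white cells now allowed, endowed with a set of marked
    diagonals. The marked diagonals are those of the bar complex, and
    they include all diagonals between two white cells. The differential
    either unmarks a diagonal adjacent to a black cell, or merges two
    white cells. Filter by the number of black and white cells, so that
    only the first kind of terms remains. The summand of a given black
    and white dissection is then the space of its labels, tensored with
    the augmented chain complex of the simplex on the diagonals adjacent
    to black cells. It is acyclic unless there is no such diagonal. This
    leaves the single black cell, in degree $1$, and the white
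    dissections, of weight $n - 1$. The assertion follows.

    Assume now that $\phi$ is bijective in arities smaller than $n$. The
    complexes $\BB\Gca(n)$ and $\BB(\gr \Oca)(n)$ agree in degrees at
    least $2$, so $\HH_3(\gr \Oca)(n)$ is concentrated in weight $n - 1$.
    Filter $\BB\Oca(n)$ by the sum of the weights of the labels. All the
    modules involved are free for each action of $k$. Indeed, either $k$
    is a field, or $k = \K[u_1^{\pm 1}]$ and they are $\Z$-graded by the
    degree of functions. So tensor products over $k$ commute with taking
    associated graded spaces, and the associated graded complex is
    $\BB(\gr \Oca)(n)$.

    We get a spectral sequence from $\HH(\gr \Oca)(n)$ to $\HH\Oca(n)$,
    whose differentials lower the degree by $1$ and strictly raise the
    weight. They vanish on degree $3$, where the weight is maximal. They
    vanish on degree $2$, because $\HH_1(\gr \Oca)$ has weight $1$. Thus
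    $\HH_2(\gr \Oca)(n)$ survives, and it is zero by
    Theorem~\ref{thm:bar}. By Lemma~\ref{lem:comparison}, $\phi$ is
    bijective in arity $n$.

    The last assertion is the part of weight $n - 1$ in each arity $n$.
\end{proof}

For instance, the $\K[u_1^{\pm 1}]^{\otimes 3}$-module $\Nice(2)$ is
generated by $\mu$, subject only to the Leibniz relation
$u_1 \circ_1 \mu = \mu \circ_1 u_1 + \mu \circ_2 u_1$.
By~\eqref{equ:binary_part}, the operad of the associative algebras with an
invertible derivation embeds into $\RatFct$. This extends Loday's
description~\cite{Lod10} of the associative algebras with a derivation.

\subsubsection{The multiplicative variant}
For a nonzero $\lambda \in \K$, Loday's operad $\lambda\text{-}\RatFct$ is
defined like $\RatFct$, with the law $u + u' + \lambda u u'$ in place of
the sum~\cite{Lod10} (see also~\cite{MNT13}). In the variables
$t_i := 1 + \lambda u_i$, this law is the product.

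\begin{Proposition} \label{prop:multiplicative}
    Theorems~\ref{thm:bar} and~\ref{thm:one_relation} hold for
    $\lambda\text{-}\RatFct$, where $k = \K(t_1)$ and $A(n)$ is the
    $k^{\otimes (n+1)}$-submodule generated by $1$.
\end{Proposition}
\begin{proof}
    Replace $P(n)$ by $\K[t_1^{\pm 1}, \dots, t_n^{\pm 1}]$ and $u_{xy}$
    by $t_x \cdots t_{y-1}$, and let $S(n)$ consist of all nonzero
    elements. In Lemma~\ref{lem:localization}, the base of a cell is now
    the product of its other sides. In the proof of Theorem~\ref{thm:bar},
    set $\zeta_x := \tau \, \bar t_1 \cdots \bar t_{x-1}$. A set $C$
    belongs to $\Delta_\Qfr$ if and only if the successive ratios of the
    $\zeta_x$, $x \in C$, are algebraically independent. Since $\tau$ is
    transcendental over $\kappa$, this means that $C$ is independent in
    $M$. So $\Delta_\Qfr$ is $M$-saturated. The rest of both proofs is
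    unchanged.
\end{proof}

\subsubsection{Homogeneous moulds} \label{subsubsec:homogeneous}
Let $S$ be a homogeneous system and $\Oca := \Oca_S$. The homogeneous
functions of degree $0$ form a suboperad $\Oca_0$ with $\Oca_0(1) = \K$.
For the system of all nonzero homogeneous polynomials we obtain
$\RatFct_0$, whose component of arity $n$ is the function field of
$\mathbb{P}^{n-1}$. The space $\Nice_0(n)$ is the coordinate ring of the
moduli space $\mathcal{M}_{0,n+2}$.

The composition of Chapoton's operad $\Mould$ is that of $\RatFct$
multiplied by $u_i + \dots + u_{i+m-1}$~\cite{Cha07}. Hence
\begin{equation} \label{equ:mould}
    \Mould \to \RatFct, \qquad f \mapsto u_1 \cdots u_n \, f,
\end{equation}
is an operad isomorphism. It maps the moulds of weight $-n$ in arity $n$
onto $\RatFct_0(n)$.

Let $\NCF$ be the suboperad of $\RatFct_0$ generated by
\begin{equation}
    \Nice_0(2) = \K\left[t, t^{-1}, (1 - t)^{-1}\right],
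    \qquad t := \frac{u_1}{u_1 + u_2}.
\end{equation}
Let $A_0(n)$ be the part of degree $0$ of the ring~\eqref{equ:A}. It is
the coordinate ring of the complement of $n + 1$ hyperplanes in general
position in $\mathbb{P}^{n-1}$.

\begin{Lemma} \label{lem:degree_zero}
    For any dissection $D$, the composition map identifies $\Oca_0[D]$,
    a tensor product over $\K$, with the part of degree $0$ of $\Oca[D]$.
\end{Lemma}
\begin{proof}
    One has
    $\Oca(m) = \bigoplus_{e \in \Z} (u_1 + \dots + u_m)^e \, \Oca_0(m)$.
    So $\Oca(m) \simeq k \otimes \Oca_0(m)$ for the action of $k$ along
    the base. Each diagonal of $D$ is the base of exactly one cell. By
    induction on the number of cells,
    $\Oca[D] \simeq k \otimes \Oca_0[D]$, with $k$ acting along the base
    of the root cell. It remains to take degree $0$.
\end{proof}

In particular, $\NCF$ is spanned by the \Def{noncrossing fractions}. These
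are the products $\prod u_{xy}^{e_{xy}}$ of degree $0$ such that the arcs
with $e_{xy} \ne 0$ do not cross.

\begin{Theorem} \label{thm:homogeneous}
    The operad $\NCF$ is binary, quadratic, and Koszul. The component of
    arity $n \geq 2$ of its Koszul dual cooperad is $A_0(n)$. For any
    homogeneous system of denominators, $\Oca_0$ is Koszul and
    \begin{equation}
        \Oca_0 \simeq \NCF \sqcup \Free(G),
    \end{equation}
    where $G(2)$ is any complement of $\NCF(2)$ in $\Oca_0(2)$ and $G(n)$,
    for $n \geq 3$, is any lift of $\QQ\Oca_0(n)$. This applies in
    particular to $\RatFct_0$ and to $\Nice_0$.
\end{Theorem}
\begin{proof}
    By Lemma~\ref{lem:degree_zero}, $\BB\Oca_0$ is the part of degree $0$
    of $\BB\Oca$. By Theorem~\ref{thm:bar}, $\Oca_0$ is thin and
    $\HH_{n-1}\Oca_0(n) = A_0(n)$ for $n \geq 3$. Its relations of arity
    $3$ thus identify the two expansions of each element of $A_0(3)$.
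    Since $A_0(3) \subseteq \Nice_0[T]$ for both triangulations $T$ of
    the square, they involve only $L := \Nice_0(2)$. So
    Proposition~\ref{prop:thin} applies, with $\Oca_0^L = \NCF$. Finally,
    $\BB\NCF(n)$ is a subcomplex of $\BB\Nice_0(n)$ with the same top
    term, so $\HH_{n-1}\NCF(n) = \HH_{n-1}\Nice_0(n) = A_0(n)$.
\end{proof}

As a consequence, elements of $\RatFct_0$ of arities at least $3$ generate
a free operad as soon as they are linearly independent modulo composites.

\section{Concrete consequences} \label{sec:concrete}
We apply the previous results to operads defined by combinatorial means:
operads of simple fractions, the Zinbiel operad, and the operads of
decorated cliques.

\subsection{Free extensions of the dendriform operad}
The \Def{dendriform operad} $\Dendr$~\cite{Lod01} has two binary
generators $\prec$ and $\succ$. With $* := {\prec} + {\succ}$, its
relations are
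\begin{equation} \label{equ:dendriform}
    {\prec} \circ_1 {\prec} = {\prec} \circ_2 {*}, \qquad
    {\prec} \circ_1 {\succ} = {\succ} \circ_2 {\prec}, \qquad
    {\succ} \circ_1 {*} = {\succ} \circ_2 {\succ}.
\end{equation}
For ${\prec} = t$ and ${\succ} = 1 - t$, these relations equate the two
expansions of $u_i / (u_1 + u_2 + u_3)$ for $i = 1$, $2$, and $3$
respectively.

\subsubsection{Simple fractions}
For a set $\Aca$ of nonzero linear forms, let $\SF(\Aca)$ be the span of
the fractions $1 / (\ell_1 \cdots \ell_m)$, where
$\{\ell_1, \dots, \ell_m\} \subseteq \Aca$ is a basis of the span of
$\Aca$. When $\Aca$ is finite, this is the top component of the
Orlik--Solomon algebra~\cite{OT92}. Brion and Vergne
proved~\cite[Proposition~7]{BV99} that, if $\Aca$ is finite and spans the
space of the linear forms in $u_1, \dots, u_n$, then
\begin{equation} \label{equ:brion_vergne}
    P(n)[\Aca^{-1}] = \SF(\Aca) \oplus
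    \sum_{i \in [n]} \frac{\partial}{\partial u_i} P(n)[\Aca^{-1}].
\end{equation}
Both summands increase with $\Aca$, so this also holds for infinite sets.

For a set $W$ of patterns as in Section~\ref{subsubsec:examples}, set
\begin{equation}
    \Sim_W(n) := u_1 \cdots u_n \, \SF(\Aca_W(n)).
\end{equation}
For instance, $W = \{(-1, 1)\}$ gives the braid arrangements. The patterns
$(-1, 1, \dots, -1, 1)$ give the resonance arrangements, formed by all
nonempty sums of distinct variables $u_i$.

The following identity reflects the behavior of arrangements under
parallel connection (compare~\cite{FP02}).

\begin{Lemma} \label{lem:parallel}
    Let $\Aca'$ and $\Aca''$ be sets of nonzero linear forms whose spans
    meet in a line, spanned by some $\ell \in \Aca' \cap \Aca''$. Then
    $\SF(\Aca' \cup \Aca'')$ is the span of
    $\ell \, \SF(\Aca') \, \SF(\Aca'')$.
\end{Lemma}
\begin{proof}
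    If $\ell = \sum_i c_i \ell_i$ in a basis $\ell_1, \dots, \ell_m$, then
    \begin{equation}
        \frac{1}{\ell_1 \cdots \ell_m} = \sum_{c_i \ne 0}
        \frac{c_i}{\ell \prod_{j \ne i} \ell_j}.
    \end{equation}
    So each of the three spaces $\SF$ is spanned by the fractions of the
    bases containing $\ell$. Modulo $\ell$, the spans of $\Aca'$ and
    $\Aca''$ are in direct sum. Hence the bases in $\Aca' \cup \Aca''$
    containing $\ell$ are exactly the unions of a basis in $\Aca'$ and a
    basis in $\Aca''$, both containing $\ell$.
\end{proof}

\begin{Theorem} \label{thm:simple}
    For any set $W$ of patterns containing $(-1, 1)$, $\Sim_W$ is a thin
    and Koszul suboperad of $\RatFct_0$. It is the free product of
    $\Dendr$ and a free operad.
\end{Theorem}
\begin{proof}
    Let $\Oca$ be the operad of $S_W$. For a dissection $D$ of $[n+1]$,
    let $\Aca[D]$ be the set of the forms $\ell_C$, where $C$ is a cell
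    and $\ell \in \Aca_W(\# C - 1)$. Each diagonal of $D$, and each side
    of $[n+1]$ other than the base, is a side other than the base in
    exactly one cell. By Lemma~\ref{lem:parallel} and induction on
    $\# D$, the composites along $D$ of elements of $\Sim_W$ therefore
    span $u_1 \cdots u_n \, \SF(\Aca[D])$. So $\Sim_W$ is a suboperad of
    $\Oca_0$. By Lemma~\ref{lem:degree_zero}, division by
    $u_1 \cdots u_n$ identifies $\BB\Sim_W(n)$ with the subcomplex
    $\bigoplus_D \SF(\Aca[D])$ of $\BB\Oca(n)$.

    We have $\Oca[D] = P(n)[\Aca[D]^{-1}]$, and $A(n)$ is obtained by
    inverting $\Aca_\circ := \{u_1, \dots, u_n, u_1 + \dots + u_n\}$. The
    decompositions~\eqref{equ:brion_vergne} are compatible with
    inclusions, so they split the complex~\eqref{equ:exact} into a direct
    sum of two complexes. By Theorem~\ref{thm:bar}, $\Sim_W$ is thin and,
    for $n \geq 3$,
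    \begin{equation} \label{equ:top_simple}
        \HH_{n-1}\Sim_W(n) = u_1 \cdots u_n \, \SF(\Aca_\circ)
        = \bigoplus_{i \in [n]} \K \, \frac{u_i}{u_1 + \dots + u_n}.
    \end{equation}
    For $n = 3$, this says that the relations of arity $3$ are spanned
    by~\eqref{equ:dendriform}. We conclude by
    Proposition~\ref{prop:thin}, with $L$ the span of $t$ and $1 - t$.
\end{proof}

The proof recovers along the way the Koszulity of $\Dendr$~\cite{Lod01}
and its embedding into moulds~\cite{Cha07}.

\subsubsection{The Zinbiel operad}
For a permutation $\sigma$ of $[n]$, set
\begin{equation}
    g_\sigma := \prod_{j \in [n]}
    \frac{u_{\sigma(j)}}{u_{\sigma(1)} + \dots + u_{\sigma(j)}}.
\end{equation}
Chapoton, Hivert, Novelli, and Thibon~\cite{CHNT08} proved that the moulds
which correspond to the $g_\sigma$ under~\eqref{equ:mould} span a
suboperad, isomorphic to the Zinbiel operad. We denote by $\Zinb$ the span
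of the $g_\sigma$, and forget the actions of the symmetric groups.

\begin{Theorem} \label{thm:zinbiel}
    The nonsymmetric operad $\Zinb$ is Koszul, and
    $\Zinb \simeq \Dendr \sqcup \Free(G)$, where
    \begin{equation} \label{equ:zinbiel_series}
        \sum_{n \geq 2} \dim G(n) \, x^n = \frac{x}{(1 + x)^2}
        - \Biggl(\sum_{n \geq 1} n! \, x^n\Biggr)^{\langle -1 \rangle}
    \end{equation}
    and $\langle -1 \rangle$ denotes the inverse for composition.
\end{Theorem}
\begin{proof}
    Let $W$ be the set of all patterns, so that
    $\Zinb \subseteq \Sim_W$. We build a retraction from the iterated
    residues used in~\cite{Cha07}, written here as limits.

    Given $\sigma$, order the Laurent monomials lexicographically, with
    $u_{\sigma(n)} > \dots > u_{\sigma(1)}$. The leading term of a
    quotient of polynomials is the quotient of their leading terms. The
    functions whose leading monomial is at most $1$ form, with $0$, a
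    valuation ring. Let $\lim_\sigma$ be its residue morphism to $\K$. It
    returns the leading coefficient if the leading monomial is $1$, and
    $0$ otherwise.

    If $\ell_1, \dots, \ell_n$ is a basis, a nonzero term of its
    determinant gives a permutation $\pi$ such that $u_{\pi(j)}$ occurs
    in $\ell_j$ for all $j$. Each $u_{\pi(j)} / \ell_j$ lies in the
    valuation ring, so $\lim_\sigma$ is defined on $\Sim_W(n)$. For $f$
    and $g$ in $\Sim_W$, comparing leading terms gives
    \begin{equation}
        \lim\nolimits_\sigma (f \circ_i g)
        = \left(\lim\nolimits_{\sigma'} f\right)
        \left(\lim\nolimits_{\sigma''} g\right).
    \end{equation}
    Here $\sigma''$ is the order induced on the variables of $g$, and
    $\sigma'$ ranks the sum of these variables as the greatest of them.
    Hence the common kernel $J$ of all the $\lim_\sigma$ is an operad
    ideal of $\Sim_W$.

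    The $j$th factor of $g_\rho$ has limit $1$ if $u_{\rho(j)}$ is the
    greatest of $u_{\rho(1)}, \dots, u_{\rho(j)}$, and $0$ otherwise. So
    $\lim_\sigma g_\rho$ is $1$ if $\sigma = \rho$ and $0$ if not. It
    follows that $\Sim_W = \Zinb \oplus J$. Thus $\Zinb$ is a retract of
    $\Sim_W$, and it is thin. The space $\Zinb(2)$ is spanned by $t$ and
    $1 - t$, whose relations are~\eqref{equ:dendriform}.
    Proposition~\ref{prop:thin} gives the free product and the Koszulity.

    Finally, the inverse of the Hilbert series is the Euler
    characteristic of the bar complex,
    $x + \sum_{n, p} (-1)^p \dim \HH_p\Zinb(n) \, x^n$. The
    classes~\eqref{equ:top_simple} come from the suboperad generated by
    $t$ and $1 - t$, as one sees by taking $W = \{(-1, 1)\}$. So
    $\dim \HH_{n-1}\Zinb(n) = n$ for all $n \geq 2$,
    and~\eqref{equ:zinbiel_series} follows.
\end{proof}

The numbers of free generators in arities $3$ to $8$ are
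\begin{equation}
    1, 0, 9, 42, 343, 2920.
\end{equation}
For instance, $g_{132}$ is a generator of arity $3$, since it has a pole
along $u_1 + u_3$. The simple fractions of the braid arrangement also
have dimension $n!$ in arity $n$~\cite{OT92}. By
Theorems~\ref{thm:simple} and~\ref{thm:zinbiel}, their operad is therefore
isomorphic to $\Zinb$, although the two are different suboperads of
$\RatFct_0$.

\subsection{Decorated cliques}

\subsubsection{Cliques and rational functions}
A \Def{$\Z$-clique} of arity $n \geq 2$~\cite{Gir17} is a labeling $\Pfr$
of the arcs of $[n+1]$ by integers. An arc is \Def{solid} if its label is
nonzero. We identify $\Pfr$ with the Laurent monomial
$\prod a_{xy}^{\Pfr(x, y)}$ in independent variables $a_{xy}$. Together
with a unit, the cliques span the operad $\Cli\Z$. Composition glues the
base of a clique onto a side of another one and adds the two labels of the
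common arc. The cliques without crossing solid diagonals span a suboperad
$\NC\Z$. A clique is \Def{prime} if each of its diagonals is crossed by a
solid diagonal. Let $\pi$ be the linear map which fixes the prime cliques
and sends the other ones to $0$.

Giraudo's morphism $\Frac : \Cli\Z \to \RatFct$ substitutes $u_{xy}$ for
$a_{xy}$. In arity $n \geq 2$, its image is $\Nice(n)$. More generally, a
morphism $\Frac_\theta$ is defined in~\cite{Gir17} for any unitary magma
with a morphism $\theta$ to $\Z$. It is the composite of $\Frac$ with the
relabeling by $\theta$, so its kernel is the preimage of
$I := \ker \Frac$.

We call \Def{trinomials} the elements
\begin{equation}
    \Pfr \, (a_{xz} - a_{xy} - a_{yz}), \qquad x < y < z,
\end{equation}
where $\Pfr$ is a clique. We call a clique \Def{normal} if each vertex $y$
is the greater end of at most one solid arc $(x, y)$, and the label of
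this arc is negative unless $x = y - 1$.

\subsubsection{The kernel}
The first assertion below is elementary and describes $I$ as a vector
space. The other two describe it as an operad ideal, and rely on
Theorem~\ref{thm:bar}.

\begin{Theorem} \label{thm:kernel}
    The kernel $I$ of $\Frac$ has the following properties.
    \begin{enumerate}[label={(\it\roman*)}]
        \item \label{item:kernel_1}
        For $n \geq 2$, $I(n)$ is spanned by the trinomials, and the
        normal cliques form a basis of a complement of $I(n)$.
        \item \label{item:kernel_2}
        An element $f$ of $I(n)$ lies in the operad ideal generated by
        the $I(m)$, $m < n$, if and only if $\pi(f) = 0$. Hence a family
        of trinomials is a minimal generating set of the ideal $I$ if and
        only if its image by $\pi$ is a basis of $\pi(I)$. Generators are
        needed in every arity $n \geq 2$.
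        \item \label{item:kernel_3}
        The ideal $I \cap \NC\Z$ of $\NC\Z$ is generated by the
        trinomials of arity $2$.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    The quotient of the polynomial ring in the $a_{xy}$ by the
    $a_{xz} - a_{xy} - a_{yz}$ is $P(n)$. By localization, the trinomials
    span $I(n)$. The differences $z_y - z_x$ with $x < y \leq n$ are
    invertible in $\Nice(n-1)$. By partial fraction decomposition in
    $z_{n+1}$, the $\Nice(n-1)$-module $\Nice(n)$ is therefore free, with
    basis the $u_n^e$ for $e \geq 0$ and the $u_{x,n+1}^{-e}$ for
    $x \in [n]$ and $e \geq 1$. By induction, $\Frac$ maps the normal
    cliques bijectively to a basis of $\Nice(n)$. This
    proves~\ref{item:kernel_1}.

    Let $\Lambda$ be the operad obtained from $\Cli\Z$ by allowing any
    label in arity $1$, so that $\Lambda(1) = \Nice(1)$. Then
    $\Lambda[D]$ is the span of the cliques in which no solid diagonal
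    crosses a diagonal of $D$. So $\pi$ identifies $\QQ\Lambda(n)$ with
    the span of the prime cliques. Let $Z$ be the kernel of the
    surjection $\BB\Lambda(n) \to \BB\Nice(n)$. We have $Z_1 = I(n)$. By
    right exactness of tensor products, $Z_2$ is spanned by the tensors
    with a factor in $I$. So its image $I'(n)$ in $Z_1$ is the component
    of arity $n$ of the ideal generated by the $I(m)$, $m < n$. We obtain
    an exact sequence
    \begin{equation}
        \HH_2\Lambda(n) \to \HH_2\Nice(n) \to I(n) / I'(n)
        \xrightarrow{\;\pi\;} \QQ\Lambda(n) \to \QQ\Nice(n) \to 0.
    \end{equation}
    Its first map is surjective. Indeed, by Theorem~\ref{thm:bar}, its
    target is zero for $n \ne 3$. For $n = 3$ the target is $A(3)$, which
    is spanned by the images of the cliques without solid diagonals. Each
    of these belongs to $\Lambda[T]$ for both triangulations $T$, and so
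    defines a cycle. Hence $\pi$ is injective on $I(n) / I'(n)$. A family
    generates the ideal $I$ if and only if it spans all the
    $I(n) / I'(n)$, which gives the criterion. If $\Pfr$ has all its
    labels equal to $1$, its trinomials have three distinct prime terms,
    so $\pi(I(n)) \ne 0$. This proves~\ref{item:kernel_2}.

    Let $J$ be the ideal of $\NC\Z$ generated by $I(2)$. For a
    triangulation $T$ of $[n+1]$, the kernel of $\Lambda[T] \to \Nice[T]$
    is contained in $J$, again by right exactness. Every noncrossing
    clique lies in some $\Lambda[T]$, so we get a surjection
    $\bigoplus_T \Nice[T] \to (\NC\Z / J)(n)$. In its source, the ideal
    generated by $\mu \circ_1 \mu - \mu \circ_2 \mu$ is spanned by the
    differences of the copies of $\Frac(\Pfr)$ in $\Nice[T]$ and
    $\Nice[T']$, where $T$ and $T'$ differ by a flip and the solid
    diagonals of $\Pfr$ lie in $T \cap T'$. These differences are sent to
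    $0$. This gives a surjection $\Bca(n) \to (\NC\Z / J)(n)$, where
    $\Bca$ is the operad~\eqref{equ:binary_part} for $\Nice$. Its
    composite with $\Frac$ is injective by
    Theorem~\ref{thm:one_relation}. So $\Frac$ is injective on
    $\NC\Z / J$, which is~\ref{item:kernel_3}.
\end{proof}

For instance, of the two elements of the kernel displayed
in~\cite{Gir17}, the first is the trinomial
$f := a_{13} - a_{12} - a_{23}$ and the second is
$\mu \circ_2 \left((a_{12} a_{13} a_{23})^{-1} f\right)$.

\section*{Conclusion and perspectives}
The relations of the operad of moulds are controlled by the connectivity
of subcomplexes of associahedra, and they reduce to associativity. The
same mechanism governs the homogeneous moulds, the simple fractions, the
Zinbiel operad, and the kernel of the morphism from decorated cliques.
Three questions remain open.
\smallskip

The free generators in our decompositions are arbitrary lifts of the
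indecomposables, and we do not give a combinatorial basis for them. It
would be interesting to find a natural family of permutations counted
by~\eqref{equ:zinbiel_series}, and a natural family of prime cliques whose
images form a basis of $\QQ\Nice$.
\smallskip

Theorem~\ref{thm:connectivity} says nothing about the homology of
$X(\Delta)$ from degree $r - 3$ on. By~\eqref{equ:fiber}, this homology
describes the local structure of the module of indecomposables. Its
computation is already of interest for colored polygons.
\smallskip

Finally, $\RatFct$ is also a symmetric operad, in which $\mu$ is
commutative. Its symmetric bar complex is indexed by nonplanar trees, and
our argument does not apply to it as it stands. We ask whether
associativity is again the only relation in this setting.

\end{document}
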